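\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\e{\epsilon}
\def\la{\lambda}
\def\cA{{\cal A}}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\def\bE{{\bf E}}
\def\Var{\operatorname{Var}}
\def\dist{\operatorname{dist}}
\def\pf{\hfill$\diamond$\medskip}
\newcommand{\prf}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\title{Sharp thresholds for families of multisets\\ and for graph pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bekmetjev, Brightwell, Czygrinow and Hurlbert proved that every graph sequence has a pebbling threshold $t=t(n)$. We show that this threshold is sharp whenever $t/n\to\infty$. Its window then has width $O(t/\log(t/n))$, and it lies asymptotically where the expected number of unreachable vertices is one. Neither the hypothesis nor the order of the window can be improved. The window bound rests on a multiset analog of Bourgain's sharp threshold theorem. We also find the limiting probability of solvability inside the window for paths and cycles, and we show that the $d$-cube has the sharp threshold $(\sqrt2-1)2^d/d$.
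\end{abstract}

\section{Introduction}

All graphs are finite, simple and connected, with vertex set $[n]$, $n\ge2$. For a set $K$ of vertices, $N[K]$ consists of $K$ and its neighbors, and $K$ is {\it connected} if it induces a connected subgraph. We write $\lg$ for $\log_2$.

\subsection{Pebbling}

A {\it distribution} on a graph $G$ is a multiset $D$ of vertices. We think of $D(v)$ as the number of pebbles on $v$, and write $|D|$ for their total. A {\it pebbling step} trades two pebbles on a vertex for one pebble on a neighbor. If some sequence of steps leaves a pebble on $z$, then $z$ is {\it reachable} and $D$ is {\it $z$-solvable}. If all vertices are reachable, then $D$ is {\it solvable}.

\subsection{Random Distributions}

Let $\cM_n$ be the set of multisets of $[n]$. A family $\cF\subseteq\cM_n$ is {\it increasing} if it is closed under adding elements; we always exclude $\emptyset$ and $\cM_n$. Let $\mu(r)$ be the proportion of the $r$-element multisets that lie in $\cF$, and call
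$$t=\min\{r\mid \mu(r)\ge1/2\}$$
the {\it median} of $\cF$. For a sequence of families, $t=t(n)$ is a {\it threshold} if $\mu(r)\to0$ when $r/t\to0$ and $\mu(r)\to1$ when $r/t\to\infty$. It is {\it sharp} if, for each fixed $\e>0$, these limits already hold for $r\le(1-\e)t$ and $r\ge(1+\e)t$ respectively. When applied to graphs, these terms refer to the family of solvable distributions. Pebbling thresholds were introduced in \cite{CEHK}, and their existence follows from a multiset analog of the Bollob\'as--Thomason theorem \cite{BT}.

\begin{theorem}[Bekmetjev, Brightwell, Czygrinow, Hurlbert \cite{BBCH}]\label{old}
For every sequence of increasing families of multisets, and hence for every graph sequence, the median is a threshold.
\end{theorem}

Moews \cite{Moe} gave an optimal quantitative form of this result for arbitrary families. He also showed that the possible orders of pebbling thresholds are exactly those between $\sqrt n$ and $n2^{\sqrt{2\lg n}}/\sqrt{\lg n}$. These results leave a constant factor for the passage from unlikely to likely. Sharpness is known for paths \cite{BK,Moe} and fails for complete graphs. For grids of fixed dimension at least two, Bushaw and Kettle \cite{BK} determined the threshold up to a constant factor. Our main result makes every superlinear pebbling threshold sharp, including those of the grids.

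\begin{theorem}\label{window}
There are absolute constants $c_1,c_2>0$ such that, for every graph and every $0<\e\le1/2$,
\begin{align*}
\mu(r)&\le c_1(t/n)^{-c_2\e} &&\mbox{if } r\le(1-\e)t,\\
1-\mu(r)&\le c_1(t/n)^{-c_2\e} &&\mbox{if } r\ge(1+\e)t.
\end{align*}
Thus every graph sequence with $t/n\to\infty$ has a sharp threshold, and $\mu$ passes between any two fixed values in $(0,1)$ within $O(t/\log(t/n))$ pebbles.
\end{theorem}

We can also say where the threshold is. As in \cite{Moe}, we use the {\it geometric model} of density $\la>0$, in which the $D(i)$ are independent and
$$\Pr[D(i)\ge j]=p^j,\qquad p=\la/(1+\la).$$
Each $D(i)$ has mean $\la$. Put $f(\la)=\Pr[D\in\cF]$. For a graph, let $\Lambda(\la)$ be the expected number of unreachable vertices, and define $\la^*$ by $\Lambda(\la^*)=1$.

\begin{theorem}\label{location}
A graph sequence satisfies $t/n\to\infty$ if and only if $\la^*\to\infty$, and in that case $t\sim n\la^*$.
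\end{theorem}

Some hypothesis is needed here, since complete graphs have $t=\Theta(\sqrt n)$ and $n\la^*\sim\sqrt{n\ln n}$. The next result shows that Theorem \ref{window} is best possible over the whole spectrum of thresholds, apart from the values of $c_1$ and $c_2$.

\begin{theorem}\label{best}
Let $s=s(n)$ be $\Omega(\sqrt n)$ and $O(n2^{\sqrt{2\lg n}}/\sqrt{\lg n})$.
\begin{description}
\item[(a)] If $s=O(n)$, then some sequence of trees has a threshold $t=\Theta(s)$ that is not sharp.
\item[(b)] If $s/n\to\infty$, then there are a sequence of trees and $t'=\Theta(s)$ such that $\mu(r)\to\exp(-e^{-x})$ for each fixed $x$ and $r=\lfloor t'+xt'/\lg(t'/n)\rfloor$.
\end{description}
\end{theorem}

The bounds of \cite{BBCH} for paths were improved in \cite{WSJG,CH} and then in \cite{BK,Moe}. Moews \cite[\S6]{Moe} found the leading term $en2^{\sqrt{\lg n}}/\sqrt{\lg n}$, with relative error $O((\log n)^{-1/4})$. The window is narrower than this error, and we resolve it completely. Define
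$$\alpha(y)=\lim_{i\to\infty}2^{-\binom{y+i}2}\prod_{j\ge1}(1+2^{y+i-j}),\qquad
\beta(y)=\lim_{i\to\infty}2^{-\binom{y+i}2}\prod_{j\ge1}\frac{2^{y+i-j}}{1-\exp(-2^{y+i-j})},$$
where $i$ runs through the integers. Consecutive terms have ratios $1+2^{-y-i}$ and $1/(1-\exp(-2^{y+i}))$. Hence the limits are uniform for $y\in[0,1]$, and $\alpha,\beta$ are positive continuous functions of period one.

\begin{theorem}\label{paths}
Let $\nu=\sqrt{\lg n}$, and let $\kappa$ be the bounded function
$$\kappa(\nu)=2\lg\frac{\beta(\lg\nu)}{\alpha(\nu+\lg e)}-(\lg e)^2-\lg(2\pi).$$
For the sequences of paths and of cycles, if $x$ is fixed and
$$\lg\frac rn=\nu-\lg\frac\nu e+\frac{(\lg\nu)^2-\lg\nu+\kappa(\nu)+x+o(1)}{2\nu},$$
then $\mu(r)\to\exp(-2^{-x})$.
\end{theorem}

When $t=O(n)$, sharpness depends on the sequence, and we do not have a general classification. We do settle the case of the cubes $Q^d$, where $n=2^d$. The previous bounds, due to Czygrinow and Wagner and to Alon (see \cite{BH}), were $\Omega(n^{1-\e})$ and $O(n/(\lg\lg n)^{1-\e})$.

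\begin{theorem}\label{cubes}
The sequence of cubes has a sharp threshold $t\sim(\sqrt2-1)2^d/d$.
\end{theorem}

Behind Theorem \ref{window} is a result on arbitrary families of multisets. Given a positive integer $k$, put $L=\lfloor k(1+\la)\rfloor$ and, for $S\subseteq[n]$,
\begin{align*}
f_S^+(\la)&=\Pr[D\in\cF\mid D(i)\ge L\mbox{ for all }i\in S],\\
f_S^-(\la)&=\Pr[D\in\cF\mid D(i)=0\mbox{ for all }i\in S].
\end{align*}
Note that $f_S^-\le f\le f_S^+$. We call $\cF$ {\it $k$-global at $\la$} if $f^+_S(\la)-f^-_S(\la)\le2^{-7k}$ whenever $|S|\le k$.

\begin{theorem}\label{multi}
\begin{description}
\item[(a)] If an increasing family is $k$-global at $\la$, then
$$\la f'(\la)\ge\frac k4f(\la)(1-f(\la)).$$
\item[(b)] Let $\cF_n\subseteq\cM_n$ be increasing families with $t\to\infty$. If, for each fixed $k$ and all large $n$, $\cF_n$ is $k$-global throughout $[t/2n,2t/n]$, then $t$ is sharp.
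\item[(c)] If each increasing family $\cF_n$ is invariant under a transitive group of permutations of $[n]$, and $t=n^{1+o(1)}$, then $t$ is sharp.
\end{description}
\end{theorem}

Part (a) is an analog of Bourgain's theorem \cite{Fri}, in the strong form due to Keevash, Lifshitz, Long and Minzer \cite{KLLM}, whose method we adapt. What matters for pebbling is that the constants do not depend on $\la$. Part (c) is an analog of the Friedgut--Kalai theorem \cite{FK}.

Section \ref{Sets} contains the proof of Theorem \ref{multi}. Theorems \ref{window} and \ref{location} are proved in Section \ref{Graphs}, Theorems \ref{paths} and \ref{best} in Section \ref{Paths}, and Theorem \ref{cubes} in Section \ref{Cubes}.

\section{Set Theory}\label{Sets}

We first compare the uniform and geometric models, and then prove Theorem \ref{multi}.

\subsection{The Two Models}

Adding to a uniform $r$-multiset $A$ the element $i$ with probability $(A(i)+1)/(n+r)$ gives a uniform $(r+1)$-multiset, so $\mu$ is nondecreasing. A geometric distribution conditioned on its size is uniform, so $f(\la)=\bE\mu(|D|)$. Since $|D|$ has mean $n\la$ and variance $n\la(1+\la)$, Chebyshev's inequality gives
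\begin{equation}\label{cheb}
\mu(r)-\frac{1+\la}{\delta^2n\la}\le f(\la)\le\mu(r')+\frac{1+\la}{\delta^2n\la}
\end{equation}
for $r\le(1-\delta)n\la$ and $r'\ge(1+\delta)n\la$; compare \cite[\S3]{Moe}. We also need a comparison without additive error. Let $\omega=f/(1-f)$.

\begin{lemma}\label{transfer}
Suppose that $t\ge2$ and
\begin{equation}\label{odds}
\omega(\la_2)\ge\tfrac12(\la_2/\la_1)^{k/4}\omega(\la_1)\quad\mbox{for }t/2n\le\la_1\le\la_2\le2t/n.
\end{equation}
Let $0<\e\le1/2$ and $\zeta=(1+\e)(1-1/n)(1-1/t)$. Then $\mu(r)\le12\zeta^{-k/4}$ for $r\le(1-\e)t$, and $1-\mu(r)\le12\zeta^{-k/4}$ for $r\ge(1+\e)t$.
\end{lemma}

\prf{Proof} We have $\Pr[|D|\ge r]=\Pr[{\rm Bin}(n+r-1,p)\ge r]$ and $\Pr[|D|\le r]=\Pr[{\rm Bin}(n+r,p)\le r]$. An integer mean of a binomial variable is also a median. So the first probability is at least $1/2$ at $\la=r/(n-1)$, and the second is at least $1/2$ at $\la=r/n$. It follows that
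\begin{equation}\label{two}
\mu(r)\le2f(r/(n-1)),\qquad 1-\mu(r)\le2(1-f(r/n)).
\end{equation}
In particular, $\omega(t/(n-1))\ge1/3$ and $\omega((t-1)/n)\le3$. We may assume that $\zeta\ge1$. Apply (\ref{odds}) to the pairs $((1-\e)t/(n-1),(t-1)/n)$ and $(t/(n-1),(1+\e)t/n)$, each of ratio at least $\zeta$, and use (\ref{two}) again. \pf

To couple different densities, we write
\begin{equation}\label{coupling}
D(i)=\lfloor\sigma W_i\rfloor,\qquad \sigma=\sigma(\la)=1/\ln(1+1/\la)\in[\la,\la+1],
\end{equation}
where the $W_i$ are independent exponential variables of mean one.

\subsection{Multiset Analog of Bourgain's Theorem}

Given the multiplicities other than $D(i)$, let $\theta_i\le\infty$ be the least value of $D(i)$ that puts $D$ in $\cF$. Then $q_i=p^{\theta_i}$ is the conditional probability of $\cF$. Let $I_i=\bE[q_i(1-q_i)]$. As $\cF$ has finitely many minimal members, $f$ is a polynomial in $p$. Differentiating one coordinate at a time, with $\la\,dp/d\la=p(1-p)$, gives
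\begin{equation}\label{russo}
J:=\la f'(\la)=\sum_i\bE[(1-p)\theta_iq_i]\ge\sum_iI_i.
\end{equation}
Here $\theta_iq_i=0$ if $\theta_i=\infty$, and we used $(1-p)\theta\ge1-p^\theta$.

On a finite product probability space, let $\bE_i$ average over coordinate $i$, and put $\Delta_i=1-\bE_i$ and $T_i=\bE_i+2\Delta_i$. A set as a subscript denotes the product of these operators over the set, and $\bar S=[n]\setminus S$. The following is a version of the hypercontractive inequality of \cite{KLLM}; we include its short proof.

\begin{lemma}\label{hyper}
Every function $u$ with values in a Euclidean space satisfies
$$\bE|u|^4\le\sum_{S\subseteq[n]}3^{|S|}\,\bE_S\Big[\big(\bE_{\bar S}|T_{\bar S}\Delta_Su|^2\big)^2\Big].$$
\end{lemma}

\prf{Proof} For $n=1$, write $u=a+v$ with $a$ constant and $\bE v=0$. Since $4|a||v|^3\le2|a|^2|v|^2+2|v|^4$,
\begin{align*}
\bE|u|^4&\le|a|^4+6|a|^2\bE|v|^2+4|a|\bE|v|^3+\bE|v|^4\\
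&\le(|a|^2+4\bE|v|^2)^2+3\bE|v|^4,
\end{align*}
as required. For general $n$ this gives $\bE|u|^4\le\bE[(\bE_n|T_nu|^2)^2]+3\bE|\Delta_nu|^4$. Apply induction to $T_nu$, viewed as a function of $n-1$ coordinates with values in the $L^2$ space of the last one, and to $\Delta_nu$ with the last coordinate fixed. These give the terms with $n\notin S$ and $n\in S$ respectively. \pf

\prf{Proof of Theorem \ref{multi}} (a) Let $F$ be the indicator of $\cF$, let $Y_i=\min\{D(i),L\}$, and let $g=\bE[F\mid Y]$. This is an increasing function of $Y$ with values in $[0,1]$. Given $Y$, the $D(i)$ are independent, and resampling $D(i)$ can change $F$ only if $\theta_i>L$. The Efron--Stein inequality (see \cite{BLM}), applied conditionally on $Y$, therefore gives
\begin{equation}\label{trunc}
f(1-f)-\Var g\le\sum_i\bE[q_i{\bf 1}_{\theta_i>L}]\le\frac J{(1-p)(L+1)}\le\frac Jk.
\end{equation}
Since $\Delta_ig=\bE[F-q_i\mid Y]$, we have $\bE(\Delta_ig)^2\le I_i$ and $\bE|\Delta_ig|^{4/3}\le\bE|\Delta_ig|\le2I_i$.

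Consider the orthogonal decomposition $g=\sum_Ug_U$, where $g_U=\Delta_U\bE_{\bar U}g$. We have $\sum_U|U|\bE g_U^2=\sum_i\bE(\Delta_ig)^2\le J$, so the sets with $|U|>k$ contribute at most $J/k$ to $\Var g$.

For the smaller sets, fix $i$ and let $u$ be the sum of the $g_U$ with $i\in U$ and $|U|\le k$. Given $S$, put $S'=S\cup\{i\}$. Then
$$T_{\bar S}\Delta_Su=\sum_{U\supseteq S',\ |U|\le k}2^{|U\setminus S|}g_U,$$
which vanishes unless $|S'|\le k$. The functions $g_U$ with $U\supseteq S$ remain orthogonal when the coordinates in $S$ are fixed. Let $h\in[0,1]$ be the change in $g$ when all coordinates in $S'$ go from $0$ to $L$. Then $|\Delta_{S'}g|\le2^{|S'|-1}h\le2^{|S|}h$, and $\bE h\le2^{-7k}$ if $|S'|\le k$. Thus, for all values of the coordinates in $S$,
$$\bE_{\bar S}(T_{\bar S}\Delta_Su)^2\le4^{k-|S|}\bE_{\bar S}(\Delta_{S'}g)^2\le4^k2^{-7k}.$$
Use this for one factor of each square in Lemma \ref{hyper}. Since $\sum_{S\subseteq U}3^{|S|}4^{|U\setminus S|}=7^{|U|}$, we obtain
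$$\bE u^4\le(28/128)^k\,\bE u^2\le k^{-3}\bE u^2.$$
By H\"older's inequality, $\bE u^2=\bE[u\Delta_ig]\le(2I_i)^{3/4}(k^{-3}\bE u^2)^{1/4}$, so $\bE u^2\le2I_i/k$. Summing over $i$ shows that the sets with $1\le|U|\le k$ contribute at most $2J/k$ to $\Var g$. With (\ref{trunc}), this gives $f(1-f)\le4J/k$.

(b) Part (a) says that $d\ln\omega/d\ln\la\ge k/4$. So Lemma \ref{transfer} applies with every fixed $k$.

(c) Fix $k$ and let $\la\in[t/2n,2t/n]$. It suffices to prove the inequality in (a), so we may assume that $J\le k$. By symmetry and (\ref{russo}), $\bE[q_i{\bf 1}_{\theta_i\ge1}]\le(1+\la)k/n$. Put $\rho=\max\{p^{-L},1+\la\}=n^{o(1)}$. Given $|S|\le k$, change the conditions $D(i)=0$ to $D(i)\ge L$ for $i\in S$, one at a time. At step $i$ the other coordinates have density at most $\rho^{k-1}$ with respect to the geometric model, so the probability of $\cF$ rises by at most $\rho^{k-1}p^{-L}\bE[q_i{\bf 1}_{\theta_i\ge1}]$. Hence $f_S^+-f_S^-\le k^2\rho^{k+1}/n\to0$, and (a) applies. \pf

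\section{The Threshold for Arbitrary Graphs}\label{Graphs}

Both proofs in this section compare a few large piles of pebbles with the reserve created by a slight increase in density.

\subsection{Exchanging Pebbles}

A way of reaching $z$ can be recorded as a {\it solution tree}. Each node of this rooted binary tree is located at a vertex of $G$, and the root is located at $z$. The two children of an internal node are both located at one neighbor of its location. The leaves are distinct pebbles of the distribution.

\begin{lemma}\label{exchange}
Let some vertices be called rich, let $\tau$ be a positive integer, and let $B$ consist of $2\tau$ pebbles on each rich vertex. Suppose that $A+C$ is $z$-solvable and $A+B$ is not. Then some connected set $K$ contains $z$, meets the support of $C$, and has the following properties.
\begin{description}
\item[(a)] $N[K]$ contains at most $|C|/\tau$ rich vertices.
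\item[(b)] Let $\rho(u)$ be the distance in $G[K]$ from $u$ to the support of $C$, and let $R$ be a nonnegative integer or $\infty$. There is a distribution $C'$ on $\{u\in K\mid\rho(u)\le R\}$ such that $A+B+C'$ is $z$-solvable, $\sum_uC'(u)2^{\rho(u)}\le|C|$, and $C'(u)\le1$ whenever $\rho(u)<R$.
\end{description}
\end{lemma}

\prf{Proof} Take a solution tree for $A+C$ and mark the leaves that come from $C$. Call a node {\it live} if its subtree contains a marked leaf. Suppose that a live node is located at or next to a rich vertex $u$ that has been used fewer than $\tau$ times. Then {\it use} $u$: replace the subtree of that node by one built from at most two new pebbles of $B$ on $u$. Repeat for as long as possible. Each use deletes a marked leaf, so there are at most $|C|$ uses. The root stays live, because $A+B$ is not $z$-solvable. Let $K$ be the set of locations of the live nodes at the end. Every rich vertex of $N[K]$ was used $\tau$ times, which proves (a).

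Now suppose that two marked leaves $a,b$ are located at a vertex $u$ with $\rho(u)<R$, where $a$ is at least as deep as $b$. If they are not siblings, then the subtree of the sibling of $a$ avoids $b$, and its root is located at $u$. Exchange this subtree with $b$. Once $a$ and $b$ are siblings, delete them and mark their parent. No new node becomes live, so all marked leaves remain in $K$. Their number falls, and the sum of $2^\rho$ over them does not rise. When no such pair remains, the marked leaves form $C'$. \pf

\subsection{The Window}

\begin{lemma}\label{simulate}
Let $k$ be sufficiently large, $n\ge k+27$, $\la\ge2^{220k}$ and $\eta=2^{-10k}$. For the solvable distributions on any graph, and any $|S|\le k$,
$$f_S^+(\la)\le f_S^-(\la e^\eta)+\eta.$$
\end{lemma}

\prf{Proof} Put $\gamma=\la^{1/20}\ge2^{11k}$ and $h=\lfloor\gamma^{21}\rfloor$. Couple $D$ and $D'$, of densities $\la$ and $\la e^\eta$, by (\ref{coupling}), and then set both to zero on $S$. Call $u$ {\it full} if $u\notin S$ and $W_u\ge1/\gamma$. A full vertex has
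$$D'(u)-D(u)\ge(\eta\la-1)/\gamma-1\ge k\lceil\gamma^{17}\rceil.$$
Thus $D'\supseteq D+kB$, where $B$ has $\lceil\gamma^{17}\rceil$ pebbles on each full vertex.

\medskip\noindent{\bf Claim.} Let $C$ be a pile of $h$ pebbles on a vertex $x$. With probability at least $1-4/\gamma$, the following holds for all $A$ and $z$: if $A+C$ is $z$-solvable, then so is $A+B$.

\medskip
Let $w=\sum_u2^{-\dist(u,x)}$. There are two cases.

(1) Suppose that $w\ge\gamma^5$. The vertices that are not full contribute at most $k+w/\gamma\le2w/\gamma$ to $w$ in expectation. So, with probability at least $1-4/\gamma$, the full ones contribute at least $w/2$. As in the weight argument of \cite{BK}, move the pebbles of $B$ toward $x$ until each other vertex has at most one. These steps preserve $\sum_uB(u)2^{-\dist(u,x)}$, so $x$ ends with at least $(\gamma^{17}/2-1)w\ge h$ pebbles.

(2) Suppose that $w<\gamma^5$. At most $hw\le\gamma^{26}$ vertices lie within distance $\lg h$ of $x$. Each has at least $27$ vertices outside $S$ within distance $k+26$. So, with probability at least $1-\gamma^{26}\gamma^{-27}$, each has a full vertex within that distance. Assume this, and assume that $A$ is not itself $z$-solvable. Lemma \ref{exchange}(b), with no rich vertices and $R=\infty$, gives a {\it set} $C'$ such that $A+C'$ is $z$-solvable and $\sum_{u\in C'}2^{\dist(u,x)}\le h$. Its elements lie within distance $\lg h$ of $x$, and $|C'|\le\sqrt{hw}\le\gamma^{13}$ by the Cauchy--Schwarz inequality. Since $2^{k+26}\gamma^{13}\le\gamma^{17}$, the reserve $B$ can deliver all of $C'$ at once. This proves the claim.

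Apply the claim to each $x\in S$ in turn. Outside an event of probability $4k/\gamma$, if $D$ becomes solvable when $h$ pebbles are put on each vertex of $S$, then $D'$ is solvable. A geometric variable conditioned to be at least $L$ has mean $L+\la\le3k\la$, so it exceeds $h$ with probability at most $3k/\gamma$. The total error is at most $(4k+3k^2)/\gamma\le\eta$. \pf

\prf{Proof of Theorem \ref{window}} By increasing $c_1$ we may assume that $t/n$ is large. Let $k=\lfloor\lg(t/n)/221\rfloor$. Any $n2^{n-1}$ pebbles form a solvable distribution, so $n\ge\lg(t/n)\ge k+27$. For $\la\ge t/2n$ and $|S|\le k$, Lemma \ref{simulate} at $\la$ and at $\la e^{-\eta}$ gives
$$f^+_S(\la)-f^-_S(\la)\le f(\la e^\eta)-f(\la e^{-\eta})+2\eta.$$
Hence $f(\la e^\eta)-f(\la e^{-\eta})\ge2^{-8k}$ at every such $\la$ at which the family is not $k$-global. The integral of this nonnegative difference with respect to $\ln\la$ is at most $2\eta$. So these exceptional values of $\ln\la$ have measure at most $2^{1-2k}$. Elsewhere $d\ln\omega/d\ln\la\ge k/4$ by Theorem \ref{multi}(a), and (\ref{odds}) follows. Since $k\le n\le t$, the bounds of Lemma \ref{transfer} are $O(e^{-\e k/8})$, as required. \pf

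\subsection{The Location}

Let $e^{-H_v(\la)}$ be the probability that $v$ is unreachable. An unreachable vertex is empty, so $H_v(\la)\ge\ln(1+\la)$.

\begin{lemma}\label{growth}
For $\la\ge2$,
$$\la H_v'(\la)\ge\max\left\{\frac{\min\{n,\lg\la\}}e,\ \frac{H_v(\la)}{2\ln(1+\la)}\right\}.$$
\end{lemma}

\prf{Proof} For the family of $v$-solvable distributions, (\ref{russo}) gives $\la H_v'\ge e^{H_v}\sum_iI_i$. At least $\min\{n,\lg\la\}$ vertices $i$ lie within distance $\lg\la$ of $v$. Each has $\theta_i\le\la$, so $q_i\ge1/e$ and $I_i\ge e^{-H_v}/e$. This proves the first bound.

Subadditivity of entropy (see \cite{BLM}), applied to the indicator that $v$ is unreachable, states that
$$H_ve^{-H_v}\le\sum_i\bE\Big[(1-q_i)\ln\frac1{1-q_i}\Big].$$
If $q_i\ne1$ then $q_i\le p$, and convexity gives $\ln\frac1{1-q_i}\le\frac{q_i}p\ln\frac1{1-p}\le2q_i\ln(1+\la)$. This proves the second bound. \pf

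We use Talagrand's concentration inequality \cite{Tal}, in the form given by Maurey \cite{Mau}. Let $\xi'\in\mathbb R^n$ have independent coordinates of density $e^{-|x|}/2$, and let $\cA$ be a Borel set. Then, for $y>0$, with probability at least $1-e^{-y}/\Pr[\xi'\in\cA]$ we can write
\begin{equation}\label{tal}
\xi'=\xi+a+a',\qquad\xi\in\cA,\quad\|a\|_2\le6\sqrt y,\quad\|a'\|_1\le9y.
\end{equation}

We also count connected sets $K$ through a given vertex by {\it exploring} them. Accept the given vertex. Then repeatedly examine the least unexamined neighbor of the accepted set, and accept it if it lies in $K$. There are fewer than $|N[K]|$ decisions, and they determine $K$.

\prf{Proof of Theorem \ref{location}} By Lemma \ref{growth}, $\Lambda(y\max\{2,\la^*\})\le y^{-1/e}$ for $y\ge1$. Since $1-f\le\Lambda$, (\ref{two}) gives $t=O(n(1+\la^*))$. It remains to assume that $\la^*\to\infty$ and to prove that $t\sim n\la^*$.

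Fix $0<\e<1/10$; implied constants may depend on $\e$. By (\ref{cheb}), it suffices to show that $f(e^\e\la^*)\to1$ and $f(e^{-4\e}\la^*)\to0$. Put
$$\chi(y)=\ln\la^*+y/\ln\la^*\ge2\sqrt y.$$
Since $\Lambda(\la)\le n/(1+\la)$, we have $\la^*<n$. So Lemma \ref{growth} gives $\la H_v'\ge c\chi(H_v)$ on $[\la^*/2,2\la^*]$, with an absolute constant $c>0$. In particular $\Lambda(e^\e\la^*)\le(\la^*)^{-c\e}\to0$, which proves the first limit. We prove the second in three steps.

\medskip
(1) {\it Many vertices are unreachable with a probability that is not too small.} As $\sum_ve^{-H_v(\la^*)}=1$, there is an integer $H\ge\ln\la^*$ for which the set $Z=\{v\mid H-1<H_v(\la^*)\le H\}$ contributes at least $H^{-2}$ to this sum. Thus $e^{H-1}H^{-2}\le|Z|\le e^H$.

Let $\la=e^{-\e}\la^*$ and $D=\lfloor\sigma W\rfloor$, as in (\ref{coupling}). For $v\in Z$, the differential inequality gives $\chi(H_v(\la))\le e^{-c\e/\ln\la^*}\chi(H)$, and hence $H_v(\la)\le H-c\e\chi(H)/2$. So the expected number of unreachable vertices in $Z$ is at least $2M$, where $M=e^{c\e\chi(H)/4}$. At least $M$ of them are therefore unreachable with probability at least $M/|Z|\ge e^{-H}$.

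Call $u$ {\it rich} if $W_u\ge1/100$. Consider the following property:
\begin{quote}
$(*)$ if $K$ is connected, meets $Z$, and has $|N[K]|\ge3H$, then at least half of $N[K]$ is rich.
\end{quote}
By exploration, at most $|Z|2^j$ such sets have $|N[K]|=j$. Each violates $(*)$ with probability at most $2^j10^{-j}$. So $(*)$ fails with probability at most $e^H\sum_{j\ge3H}(2/5)^j=o(e^{-H})$. Let $\cA$ be the event that $(*)$ holds and $D$ leaves at least $M$ vertices of $Z$ unreachable. Then $\Pr[\cA]\ge e^{-H}/2$.

\medskip
(2) {\it A typical distribution is close to one in $\cA$.} Let $\Phi(x)=x+\ln2$ for $x\ge0$ and $\Phi(x)=-\ln(1-e^x/2)$ for $x<0$. This map carries the density $e^{-|x|}/2$ to the exponential law, and $0\le\Phi'\le\min\{1,2\Phi\}$. Apply (\ref{tal}) with $y=2H$ to the preimage of $\cA$, and put $W=\Phi(\xi)$ and $W'=\Phi(\xi')$ coordinatewise.

Let $S=\{u\mid|\xi'_u-\xi_u|>\e/2\}$. The bounds on $a$ and $a'$ give $|S|=O(H)$ and $\sum_{u\in S}|\xi'_u-\xi_u|=O(H)$. Outside $S$ we have $W'_u\le e^\e W_u$. Consequently, with probability at least $1-2e^{-H}$, the distribution $D'=\lfloor e^{-2\e}\sigma W'\rfloor$ satisfies
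$$D'\subseteq A+C,\qquad A=\lfloor e^{-\e}\sigma W\rfloor,$$
for some $W\in\cA$ and some $C$ supported on $S$ with $|C|=O(\sigma H)$. The distribution $D'$ is geometric of density at least $e^{-4\e}\la^*$. So it suffices to show that every such $A+C$ is unsolvable.

\medskip
(3) {\it The extra pebbles help fewer than $M$ vertices.} Let $\tau=\lfloor\e\sigma/1000\rfloor$, and define $B$ as in Lemma \ref{exchange}. Then $A+2B\subseteq\lfloor\sigma W\rfloor$, so $A+2B$ fails to reach at least $M$ vertices of $Z$. We count those among them that $A+C$ reaches. Let $z$ be one.

Choose integers $b=O(H)$ and $R=O(\log H)$, independent of $z$, with $b\ge\max\{3H,2|C|/\tau\}$ and $2^{-R}|C|\le\tau/2$. By $(*)$, the set $K$ of Lemma \ref{exchange} has $|N[K]|\le b$. Therefore $|C'|\le b+\tau/2$. Moreover, $C'$ is supported on the set $S^+$ of vertices joined to $S$ by a path of length at most $R$ all of whose vertices have degree less than $b$. This set does not depend on $z$, and $|S^+|\le|S|b^R$.

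Apply Lemma \ref{exchange} again, with $A+B$ and $C'$ in place of $A$ and $C$. We get a connected set $K'$ that contains $z$ and meets $S^+$. The number of rich vertices in $N[K']$ is at most $b/\tau+1/2$, and hence, being an integer, at most $2b/\tau$. Add neighbors to $K'$ for as long as this brings no new rich vertex into $N[K']$. By $(*)$, the resulting set has $|N[K']|\le b$.

Now explore $K'$ from a vertex of $S^+$. By maximality, an examined vertex must be accepted if it brings no new rich vertex into the closed neighborhood of the accepted set. There are at most $2b/\tau$ other acceptances, and their positions among the decisions determine $K'$. So the number of possible $z$ is at most
$$|S^+|\,b\sum_{j\le2b/\tau}\binom bj\le|S|b^{R+1}(e\tau/2)^{2b/\tau}
=\exp O\Big((\ln H)^2+\frac{H\ln\la^*}{\la^*}\Big).$$
The exponent is $o(\chi(H))$, so this is less than $M$. Hence $A+C$ is unsolvable. \pf

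\section{The Threshold for Paths}\label{Paths}

Let $D_1,D_2,\ldots$ be independent geometric variables of mean $\la$, and put $Y_\ell=\sum_{j=1}^\ell D_j2^{-j}$. If a path ending at $z$ has $D_j$ pebbles at distance $j$ from $z$, for $1\le j\le\ell$, then it can deliver exactly $\lfloor Y_\ell\rfloor$ pebbles to $z$. In this section $m=\lg\sigma(\la)$ and
$$\psi=\psi(\la)=\frac{(e/m)^m\,2^{-\binom m2}}{\sqrt{2\pi m}}\cdot\frac{\beta(\lg m)}{\alpha(m+\lg m)}.$$
Moews \cite[\S5]{Moe} proved a counterpart of the next lemma for exponential variables. Periodic factors of this kind go back to de Bruijn's work on binary partitions \cite{dB}.

\begin{lemma}\label{small}
If $\la\to\infty$ and $y=o(1/m)$, then $\Pr[Y_\ell<1+y]\sim\psi$, uniformly for $3m\le\ell\le\infty$.
\end{lemma}

\prf{Proof} The tail $Y_\infty-Y_\ell$ is independent of $Y_\ell$, and it exceeds $1/\la$ with probability at most $\la^22^{-\ell}=o(1)$. Hence
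$$\Pr[Y_\infty<1+y]\le\Pr[Y_\ell<1+y]\le(1+o(1))\Pr[Y_\infty<1+y+1/\la],$$
and it suffices to treat $Y=Y_\infty$.

Put $a=2^{-m}$, so that $p=e^{-a}$, and put $x_j=m2^{-j}$. The function $b(x)=\ln(x/(1-e^{-x}))$ vanishes at $0$ and has bounded second derivative on $[0,\infty)$. So $b(a+x)-b(a)=b(x)+O(ax)$. As $\sum_jax_j\to0$,
$$\bE e^{-mY}=\prod_{j\ge1}\frac{1-e^{-a}}{1-e^{-a-x_j}}
\sim\prod_{j\ge1}\frac{e^{b(x_j)}}{1+x_j/a}
\sim\frac{2^{\binom{\lg m}2}\beta(\lg m)}{2^{\binom{m+\lg m}2}\alpha(m+\lg m)}.$$
That is, $e^m\bE e^{-mY}\sim\sqrt{2\pi m}\,\psi$.

Tilt the measure by $e^{-mY}$, and let $\tilde\bE$ denote the new expectation. Then
\begin{equation}\label{tilt}
\Pr[Y<1+y]=e^m\,\bE e^{-mY}\cdot\tilde\bE\big[e^{mY-m}{\bf 1}_{mY<m+my}\big].
\end{equation}
Under the new measure we may write $D_j=\lfloor W_j/(a+x_j)\rfloor$, and $mY=\sum_jx_jD_j$. Call $j$ {\it central} if $am^2\le x_j\le m^{-2}$. There are $m-O(\log m)$ central indices. Let $\Gamma$ be the sum of their $W_j$, and let $V$ be the sum of $x_jD_j$ over the other indices. Since $0\le W_j-x_jD_j\le x_j+aW_j/x_j$, Markov's inequality gives $|mY-\Gamma-V|\le1/m$ with probability $1-O(1/m)$. Also $V$ is independent of $\Gamma$, and $\tilde\bE V=O(\log m)$ because $\tilde\bE[x_jD_j]\le\min\{1,x_j/a\}$.

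By Stirling's formula, the density of the gamma variable $\Gamma$ is at most $(1+o(1))/\sqrt{2\pi m}$ everywhere, and is asymptotic to this value within $o(\sqrt m)$ of $m$. The same is then true of $\Gamma+V$. So the last factor of (\ref{tilt}) is asymptotic to $(2\pi m)^{-1/2}\int_{-\infty}^0e^x\,dx$, which proves the lemma. \pf

\prf{Proof of Theorem \ref{paths}} By (\ref{cheb}) with $\delta=n^{-1/3}$, we may work in the geometric model with
$$m=\nu-b+y,\qquad b=\lg(\nu/e),\qquad 2\nu y=(\lg\nu)^2-\lg\nu+\kappa(\nu)+x+o(1).$$
Then $\lg(m/e)=b-(b\lg e)/\nu+o(1/\nu)$, so
\begin{align*}
m^2+2m\lg(m/e)&=\nu^2+2\nu y-b^2-2b\lg e+o(1)\\
&=\nu^2+2\nu y-(\lg\nu)^2+(\lg e)^2+o(1).
\end{align*}
Also $\lg m=\lg\nu+o(1)$ and $m+\lg m=\nu+\lg e+o(1)$. Put $q=(1-p)\psi^2$. Since $1-p\sim2^{-m}$,
$$\lg(nq)=\nu^2-m^2-2m\lg\frac me-\lg(2\pi m)+2\lg\frac{\beta(\lg m)}{\alpha(m+\lg m)}+o(1)=-x+o(1).$$

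On a path or a cycle, a vertex is unreachable exactly when it is empty and neither direction can deliver a pebble. Let $\ell=\lceil3m\rceil$. On the path, the expected number of unreachable vertices within distance $\ell$ of an end is $O(\ell\psi)=o(1)$, so we ignore these vertices. For every other $v$, let $E_v$ be the event that $v$ is empty and that neither the $\ell$ vertices to its left nor the $\ell$ to its right can deliver a pebble. It contains the event that $v$ is unreachable. By Lemma \ref{small}, both events have probability $(1+o(1))q$, uniformly in $v$. Thus $f(\la)=\Pr[\mbox{no $E_v$ occurs}]+o(1)$.

Each $E_v$ is independent of the collection of $E_w$ with $\dist(v,w)>2\ell$. The Chen--Stein bound \cite{AGG} says that $\Pr[\mbox{no $E_v$ occurs}]$ differs from $\exp(-\sum_v\Pr[E_v])$ by at most
$$\sum_{\dist(v,w)\le2\ell}\Pr[E_v]\Pr[E_w]+\sum_{0<\dist(v,w)\le2\ell}\Pr[E_v\cap E_w].$$
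In the second sum, $E_v\cap E_w$ requires that $v$ and $w$ be empty and that the two outward directions fail. These four events are independent, so the term is $O((1-p)^2\psi^2)=O(q/\la)$. The error is therefore $O(n\ell q^2+n\ell q/\la)=o(1)$, and $f(\la)\to\exp(-2^{-x})$. \pf

Our examples are built from paths and stars. Bouquets of paths, as in (b), were used by Moews \cite{Moe} to obtain large thresholds.

\prf{Proof of Theorem \ref{best} (a)} Fix a large constant $K$. For large $n$, choose $\la_0$ and an integer $\ell$ with
$$n\la_0=\Theta(s),\qquad K/\sqrt n\le\la_0\le1/K,\qquad n\la_0^2=\tfrac32\,2^\ell.$$
Join $o$ to $o'$ by a path of length $\ell$. Attach $M=\lceil\la_0^{-2}\rceil$ leaves to $o'$, and attach all remaining vertices as leaves to $o$.

Let $0.9\le\la/\la_0\le1.1$. The number of pebbles that the leaves at $o$ can deliver to $o$ has mean $(1+O(1/K))n\la^2$ and variance $O(2^\ell)$. Hence, with probability $1-O(1/K)$, this number lies between $1.1\cdot2^\ell$ and $1.9\cdot2^\ell$, the sum of $D(u)2^{-\dist(u,o')}$ over the path is less than $0.1$, and some leaf at $o'$ is empty.

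In that case all vertices other than the leaves at $o'$ are reachable, and exactly one pebble can be brought to $o'$ without those leaves. So $D$ is solvable if and only if one of those leaves has at least two pebbles. Therefore
$$f(\la)=1-(1-p^2)^M+O(1/K)=1-e^{-(\la/\la_0)^2}+O(1/K).$$
By (\ref{cheb}), $\mu(r)$ stays away from $0$ and $1$ for $0.95\le r/(n\la_0)\le1.05$. Thus $t=\Theta(s)$ by Theorem \ref{old}, and $t$ is not sharp. \pf

\prf{Proof of Theorem \ref{best} (b)} Put $\phi=(1-p)\psi$, so that
$$\lg(1/\phi)=\tfrac12(m+\lg m)^2-(\lg e-\tfrac12)m+O((\log m)^2).$$
Choose $\la_0=\Theta(s/n)$ so that $m_0=\lg\sigma(\la_0)$ satisfies $m_0+\lg m_0\le\sqrt{2\lg n}-1$. Let $M=\lceil1/\phi(\la_0)\rceil$ and $\ell=\lceil\lg n+4m_0\rceil$. Then $M\ell=o(n)$. Attach $M$ paths of $\ell$ vertices each to a center $o$, and attach all remaining vertices as leaves to $o$. For $\la=\la_0(1+(x+o(1))/m_0)$, the formula for $\psi$ gives $M\phi(\la)\to e^{-x}$.

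With probability tending to one, $|D|\le2n\la$ and the leaves at $o$ can deliver $n$ pebbles to $o$. Then every vertex within distance $\lg n$ of $o$ is reachable. This leaves $O(m)$ vertices on each path. If one of them other than the tip is unreachable, then it is empty, its outer neighbor has at most one pebble, and the inner part of its path delivers nothing. By Lemma \ref{small}, this happens somewhere with probability $O(Mm\phi/\la)=o(1)$.

For the tip $z$ of a path, let $X$ be the sum of $D(u)2^{-\dist(u,z)}$ over that path. The rest of the tree adds at most $2n\la2^{-\ell}\le1/\la$ to this sum. So $z$ is reachable if $X\ge1$ and unreachable if $X<1-1/\la$. By Lemma \ref{small}, both $\Pr[X<1]$ and $\Pr[X<1-1/\la]$ are asymptotic to $\phi(\la)$. The $M$ sums are independent, so $f(\la)\to\exp(-e^{-x})$. Now take $t'=n\la_0$ and apply (\ref{cheb}) with $\delta=n^{-1/3}$. \pf

\section{The Threshold for Cubes}\label{Cubes}

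We view the vertices of $Q^d$ as subsets of $[d]$. In the geometric model, $D$ contains a given multiset $A$ with probability $p^{|A|}$. Let $\pi(d)$ be the probability, for a given $p$, that two pebbles can be placed on the vertex $\emptyset$ of $Q^d$.

\begin{lemma}\label{cubelow}
If $pd\to c<\sqrt2-1$, then for large $d$ a given vertex is reachable with probability at most $1/d$.
\end{lemma}

\prf{Proof} Let $F_j(p)=\sum_Ap^{|A|}$, summed over the leaf multisets $A$ of solution trees of height at most $j$ for the given vertex. Then $F_0(p)=p$. A tree with more than one node is given by a neighbor and an unordered pair of trees for that neighbor, so
$$F_{j+1}(p)\le p+\frac d2\big(F_j(p)^2+F_j(p^2)\big).$$
Only one $A$ has size one, so $F_j(p^2)\le p^2(1+F_j(p))$. Since $c+(1+c^2)/2<1$, induction gives $F_j(p)\le1/d$ for all $j$ once $d$ is large. The union bound completes the proof. \pf

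\begin{lemma}\label{cubeseed}
If $pd\to c$ with $\sqrt2-1<c<1$, then $d^2\pi(d)\to\infty$.
\end{lemma}

\prf{Proof} Call a subtree $T$ of $Q^d$, rooted at $\emptyset$, {\it generic} if each vertex has at most two children, each child arises by adding an element to its parent, and distinct edges add distinct elements. Let $I(T)$ be the set of added elements. Let $A_T$ place $2-i$ pebbles on each vertex of $T$ with $i$ children. Then $|A_T|=|I(T)|+2$, and $A_T$ can put two pebbles on $\emptyset$. Also $A_T$ determines $T$, since the vertices of $T$ are the sets in the support of $A_T$ and their pairwise intersections.

Let $s_j$ be the sum of $p^{|A_T|}$ over the generic trees of height less than $j$. For fixed $j$, splitting by the number of children of the root gives $s_0=0$ and
$$s_{j+1}=(1+O(1/d))\big(p^2+pds_j+(ds_j)^2/2\big).$$
Hence $d^2s_j\to y_j$, where $y_{j+1}=c^2+cy_j+y_j^2/2$. Since $y_{j+1}-y_j\ge c^2-(1-c)^2/2>0$, we have $y_j\to\infty$.

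Take distinct generic trees $T,T'$ and put $C=A_T\cap A_{T'}$. By symmetry we may assume that $C\ne A_T$. Let $T_0$ be the smallest subtree of $T$ containing the root and the support of $C$, and let it have $i$ edges. Their elements occur in sets of the support of $C$, so $i\le|I(T)\cap I(T')|$. The number of pebbles of $A_T$ on $T_0$ is $i+2$ minus the number of edges of $T$ leaving $T_0$. As $C\ne A_T$, it follows that $|C|\le i+1$. Therefore
$$|A_T\cup A_{T'}|\ge|I(T)\cup I(T')|+3.$$
For fixed $j$ the size $h=|I(T)\cup I(T')|$ is bounded, and there are $O(d^h)$ pairs for each $h$. Thus $\sum_{T\ne T'}p^{|A_T\cup A_{T'}|}=O(d^{-3})$. Bonferroni's inequality gives $\liminf d^2\pi(d)\ge y_j$ for every $j$. \pf

\prf{Proof of Theorem \ref{cubes}} By (\ref{cheb}) and Lemma \ref{cubelow}, it remains to show that $f\to1$ when $p=c/d$ and $\sqrt2-1<c<1$. We keep this $p$ while the dimension varies. The cube $Q^{a+b}$ contains $b$ disjoint copies of $Q^a$, each containing a neighbor of $\emptyset$. So, for $b\ge2$,
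\begin{equation}\label{amplify}
\pi(a+b)\ge\Pr[{\rm Bin}(b,\pi(a))\ge2]\ge\tfrac1{16}\min\{1,b\pi(a)\}^2.
\end{equation}

Choose $\e>0$ with $(1-5\e)c>\sqrt2-1$, and set
$$d_0=\lfloor(1-5\e)d\rfloor,\quad b_i=\lceil2^{-i}\e d\rceil,\quad d_{i+1}=d_i+b_i,\quad z_i=\frac{(\e d)^2\pi(d_i)}{64\cdot4^i}.$$
By Lemma \ref{cubeseed}, $z_0\ge2$ for large $d$. For $i\le\lg\lg d+1$ we have $b_i\ge2$, and (\ref{amplify}) gives $z_{i+1}\ge z_i^2$ as long as $b_i\pi(d_i)\le1$. Since every $z_i$ is at most $d^2$, some $i\le\lg\lg d+1$ has $b_i\pi(d_i)>1$. Then $\pi(d_{i+1})\ge1/16$ and $d_{i+1}\le(1-3\e+o(1))d$.

The first inequality in (\ref{amplify}) also gives $1-\pi(a+b)\le b(1-\pi(a))^{b-1}$. Apply this twice with $b=\lceil\e d\rceil$. The failure probability falls to $e^{-\Omega(d)}$ and then to $e^{-\Omega(d^2)}$, in a dimension that is still at most $d$. A union bound over the $2^d$ vertices completes the proof. \pf

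\end{document}
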